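\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\de}{\mathrm d}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\begin{document}
\title{Spurious maxima of Gaussian mixture likelihoods\\ survive over-parameterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the likelihood of Gaussian Mixture Models (GMMs) when the weights and centres are both free and the fitted model has more components than the truth. It has been conjectured that such over-parameterization allows the randomly initialized EM algorithm to recover the truth.

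We exhibit a uniform mixture of seven well-separated Gaussians, in any dimension $d\ge2$, whose population likelihood has a spurious local maximum for \emph{every} number $k\ge4$ of fitted components. This maximum attracts EM from a neighbourhood whose size does not depend on $k$ or $d$, and its Kullback--Leibler divergence from the truth can be made arbitrarily large. For a related mixture of ten Gaussians, population EM started at $k$ random data points converges to the spurious maximum with probability tending to one, whenever $k\to\infty$ and $k\le\exp(d^{1/100})$. Thus no polynomial amount of over-parameterization makes EM globally convergent.

The main tool is a dimension-free curvature estimate, which shows that three badly placed components can confine any number of spare ones for all time. A second construction gives a spurious maximum of the non-parametric likelihood that no splitting, reweighting or small displacement of its atoms can improve.
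\end{abstract}

\tableofcontents

\section{Introduction}

Let $\varphi$ be the standard Gaussian density on $\R^d$. A probability measure $\mu$ on $\R^d$, the \emph{mixing measure}, defines the GMM density $f_\mu(x)=\int\varphi(x-\theta)\mu(\de\theta)$. Given independent samples $X_1,\dots,X_n$ from $f_*=f_{\mu_*}$, the empirical and population log-likelihoods are
\[
L_n(\mu):=\frac1n\sum_{i=1}^n\log f_\mu(X_i),\qquad L(\mu):=\int f_*\log f_\mu .
\]
We have $L(\mu_*)-L(\mu)=\KL(f_*\|f_\mu)$. The value $\hat L_n:=\sup_\mu L_n(\mu)$ is attained by the non-parametric maximum likelihood estimator (NPMLE).

Both functions are concave in $\mu$. In practice one usually fixes $k$, writes $\mu=\sum_{j=1}^kw_j\delta_{\theta_j}$, and optimizes over the probability vector $w$ and the centres $\theta_j$, which is a non-concave problem. We call $(w_j,\theta_j)_{j\le k}$ a \emph{$k$-configuration}, and denote it by the same letter as its mixing measure. A local maximum of $L$ on the set of $k$-configurations is \emph{spurious} if its mixing measure is not $\mu_*$.

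The standard method for this problem is the EM algorithm \cite{DLR}. Set
\[
D_\mu(\theta):=\int\varphi(x-\theta)\frac{f_*(x)}{f_\mu(x)}\de x,\qquad
T_\mu(\theta):=\frac1{D_\mu(\theta)}\int x\,\varphi(x-\theta)\frac{f_*(x)}{f_\mu(x)}\de x .
\]
One step of \emph{population EM} replaces $\mu$ by the configuration $\mu^+$ with
\begin{equation}\label{eq:EM}
w_j^+=w_jD_\mu(\theta_j),\qquad \theta_j^+=T_\mu(\theta_j).
\end{equation}
\emph{Sample EM} uses the empirical distribution in place of $f_*(x)\de x$. By \emph{random initialization} we mean the scheme of \cite{Jin,ZXFD}: the weights are $1/k$, and the centres are independent draws from $f_*$.

Ghosh, Guntuboyina, Mukherjee and Tran \cite{GGMT} studied the top of the likelihood landscape. For compactly supported $\mu_*$, they showed that an estimator with $L_n(\mu)\ge\hat L_n-\varepsilon$ has squared Hellinger error at most $\varepsilon+C(\log n)^{d+1}/n$ with high probability. They interpret this as the absence of multiple valleys in the sense of statistical mechanics \cite{Cha14}. To apply such a guarantee to a local algorithm, one needs to know that the algorithm gets near the top.

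Srebro \cite{Sre} asked whether the population likelihood has spurious local maxima at all. For two balanced components, EM converges globally \cite{XHM16,DTZ}. For $m\ge3$ true components, Jin, Zhang, Balakrishnan, Wainwright and Jordan \cite{Jin} found arbitrarily bad local maxima, and showed that randomly initialized EM fails with probability at least $1-e^{-cm}$. Their fitted model has exactly $m$ components, with weights frozen at $1/m$.

Later work suggested that these two restrictions cause the failure. Xu, Hsu and Maleki \cite{XHM18} proved that freeing the weights removes a spurious maximum in the symmetric two-component model. Evidence in favour of taking $k>m$ appears in \cite{DS,CSXZ}. Zhou, Xu, Fazel and Du \cite{ZXFD}, following \cite[Section 5]{CSXZ}, state the resulting \emph{over-parameterization conjecture}: with surplus components, randomly initialized EM or gradient EM converges to the true mixture. They prove it for gradient EM with near-optimal weight updates. For comparable true weights their result needs $k\gtrsim m\log m$, and a separation of order at least $\sqrt{dk}$. The need for a separation growing like $\sqrt d$ in gradient EM is the subject of \cite{ZZXFD}. For a continuum of components with full initial support, \cite{CB,YWR} show that limits of the associated gradient flows are global optima.

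We show that free weights and surplus components do not remove spurious maxima, and that they do not keep randomly initialized EM out of them.

\section{Key ideas and main results}

\subsection{Spare components: a brief overview}\label{sec:overview}

Suppose that one fitted component covers several true clusters, while many spare components share a single cluster at the origin. Whether the spare components can leave is decided by Lindsay's gradient function $D_\mu$ \cite{Lin}, since $T_\mu(\theta)=\theta+\nabla\log D_\mu(\theta)$. If the clusters are at distances of order $\Delta$, the curvature of $D_\mu$ at the origin is exponentially small in $\Delta^2$. Smallness only shows that escape is slow. To rule out escape, we must find the sign of this curvature.

Two effects compete. Samples from the central cluster are occasionally assigned to an outer component, and this pushes the spare components inwards. Samples from outer clusters are occasionally assigned to the centre, and this pulls them outwards. We use three outer components at distance $10\Delta$, so that the central Voronoi cell is a triangle of inradius $5\Delta$. The first effect is then of order $e^{-12.5\Delta^2}$. We place the nearest true clusters beyond the \emph{corners} of the triangle, which reduces the second effect to at most about $e^{-13\Delta^2}$. The inward force wins.

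\subsection{Main results}

\subsubsection{Spurious maxima for every number of components}

We identify $\R^2$ with the first two coordinates of $\R^d$. Let $z_0=0$ and $z_1=(10,0)$, and let $z_2,z_3$ be the rotations of $z_1$ by $120^\circ$ and $240^\circ$.

\begin{definition}\label{def:adm}
A probability measure $\pi$ on $\R^2$ is \emph{admissible} if its support is the union of $U_0=\{0\}$ and three nonempty finite sets $U_1,U_2,U_3$ such that, for $i=1,2,3$:
\begin{enumerate}
\item[(A1)] the barycentre of $\pi$ conditioned on $U_i$ is $z_i$;
\item[(A2)] each $u\in U_i$ is strictly closer to $z_i$ than to the other three of $z_0,\dots,z_3$;
\item[(A3)] for each $u\in U_i$ there is $y\in\mathrm{conv}(z_1,z_2,z_3)$ with $\ip yu-\|y\|^2/2\ge63$.
\end{enumerate}
\end{definition}

We use two examples, both invariant under rotation by $120^\circ$.
\begin{itemize}
\item $\pi^{(7)}$ is uniform on seven points, with $U_1=\{(10,13),(10,-13)\}$.
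\item $\pi^{(10)}$ has $U_1=\{(8,13),(8,-13),(30,0)\}$, with masses $\frac5{34},\frac5{34},\frac1{34}$, and has mass $\frac1{34}$ at the origin.
\end{itemize}
Conditions (A1) and (A2) are immediate. For (A3), the choice $y=(z_1+z_2)/2$ gives $63.79\ldots$ at $u=(8,13)$ and $68.79\ldots$ at $u=(10,13)$. The choice $y=z_1$ gives $250$ at $u=(30,0)$. The other points follow by symmetry.

Given an admissible $\pi$ and $\Delta>0$, let $\mu_*$ be the law of $\Delta V$, where $V\sim\pi$. Let $\pi_{\min}$ be the smallest mass of an atom of $\pi$. For $k\ge4$ and $\rho>0$, let $\cR_k(\rho)$ be the set of $k$-configurations with
\[
\|\theta_i-\Delta z_i\|\le\rho\Delta\ \ (i\le3),\qquad
\|\theta_j\|\le\rho\Delta\ \ (j\ge4),\qquad
w_1,\,w_2,\,w_3,\,\sum_{j\ge4}w_j\ge\frac{\pi_{\min}}2 .
\]
We call the first three components \emph{outer} and the others \emph{central}.

\begin{theorem}[Spurious maxima for every $k$]\label{thm:trap}
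Let $\pi$ be admissible. There are $\delta,c,\Delta_0>0$, depending only on $\pi$, with the following property. For all $d\ge2$ and $\Delta\ge\Delta_0$ there is a mixing measure $\nu$ with four atoms such that
\[
\KL(f_*\|f_\nu)\ge c\Delta^2,
\]
and, for every $k\ge4$:
\begin{enumerate}
\item[(i)] $\nu$ is represented by a configuration with positive weights in the interior of $\cR_k(\delta/8)$, and $L(\mu)\le L(\nu)$ for all $\mu\in\cR_k(\delta/8)$. In particular, this configuration is a spurious local maximum.
\item[(ii)] From every starting point in $\cR_k(\delta/8)$, the mixing measures produced by population EM converge weakly to $\nu$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Comparison with the exactly parameterized model.}
With $\pi=\pi^{(7)}$, the truth is a uniform mixture of well-separated spherical Gaussians, as in \cite{Sre,Jin}. Theorem \ref{thm:trap} removes both restrictions on the fitted model in \cite{Jin}. The truth is fixed before $k$ is chosen, and individual central weights may be arbitrarily small.

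In the plane, the conclusion passes to the empirical likelihood for all $k$ at once.

\begin{corollary}\label{cor:sample}
In Theorem \ref{thm:trap}, let $d=2$. Almost surely, for all large $n$, there is a measure $\nu_n$ with four atoms and $L_n(\nu_n)\le\hat L_n-c\Delta^2/2$ which, for every $k\ge4$, is represented by a local maximum of $L_n$ among $k$-configurations.
\end{corollary}

\subsubsection{Failure of randomly initialized EM}

When $k$ is large, random initialization draws many centres from every true cluster, so the starting point is far from $\cR_k(\delta)$. In high dimension, two steps of EM can undo this.

\begin{theorem}[Failure of over-parameterized EM]\label{thm:random}
Let $\pi=\pi^{(10)}$ and $\Delta=d^{1/5}$. For every $\varepsilon>0$ there is $k_0$ such that the following holds whenever
\[
k_0\le k\le\exp(d^{1/100}).
\]
With probability at least $1-\varepsilon$, the iterates $\mu_t$ of randomly initialized population EM with $k$ components converge to the measure $\nu$ of Theorem \ref{thm:trap}. In particular,
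\[
\inf_{t\ge0}\KL(f_*\|f_{\mu_t})\ge c\,d^{2/5}.
\]
\end{theorem}

\noindent\textbf{Consequence for the conjecture.}
The number of true components and their weights are absolute constants, and the separation tends to infinity. The over-parameterization conjecture therefore fails for EM with any budget $k$ that is polynomial, or quasi-polynomial, in the number of true components, $1/\pi_{\min}$, $d$ and $\Delta$. More iterations do not help, because the limit itself is wrong. The proof also applies to a uniform mixture of $34$ Gaussians: split each atom of mass $5/34$ into five nearby atoms with the same barycentre, keeping the rotational symmetry.

\medskip
\noindent\textbf{The scope of Theorem \ref{thm:random}.}
The theorem concerns the ordinary EM step \eqref{eq:EM}. Its separation lies below the scale $d^{1/4}$ of \cite{DS}, and below the scale required in \cite{ZXFD}. It does not exclude success when $k$ is exponential in $d$. We have not optimized the exponent $1/100$.

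\subsubsection{Local maxima of the non-parametric likelihood}

The measure $\nu$ above could be improved by splitting an outer component, but the spare components are in the wrong place to do so. One may hope that spurious maxima disappear once every atom may be split freely. This also fails.

\begin{theorem}[Maxima that resist splitting]\label{thm:nonpar}
For every $d\ge2$ there are a finitely supported $\mu_*$, a measure $\nu\ne\mu_*$ with six atoms, and $r>0$, such that $L(\mu)<L(\nu)$ for every probability measure $\mu\neq\nu$ supported within distance $r$ of the support of $\nu$.
\end{theorem}

Here $\mu$ need not be discrete, and it may give any masses to the six neighbourhoods.

\section{The results through the lens of statistical mechanics}

If $-L_n$ is viewed as an energy, the stability theorem of \cite{GGMT} says that all states of nearly minimal energy are close to one another. Our results describe locally stable states of higher energy. The two pictures coexist: in Corollary \ref{cor:sample}, the NPMLE has the guarantees of \cite{GGMT}, while every $k$-component model with $k\ge4$ has a local optimum with excess energy of order $\Delta^2$.

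There is no conflict with concavity either. The likelihood increases along the segment $(1-t)\nu+t\mu_*$, but this segment creates mass away from the atoms of $\nu$. Algorithms that insert new atoms at global maximizers of $D_\mu$ are not affected by our examples. Theorem \ref{thm:nonpar} shows that such a non-local move can be necessary. It also shows that the certificate $\sup_\theta D_\mu(\theta)-1$, whose empirical version is used in \cite{GGMT}, cannot be evaluated only near the fitted atoms.

\section{Proof ideas and main proofs}

This section proves the theorems from a sequence of lemmas, whose proofs are in Appendix \ref{app}.

We first record some facts about the EM step. Put
\[
\Psi(x):=\log\frac{f_\mu(x)}{\varphi(x)}=\log\sum_jw_je^{\ip{\theta_j}x-\|\theta_j\|^2/2},\qquad
r_j(x):=\frac{w_j\varphi(x-\theta_j)}{f_\mu(x)}.
\]
Then
\begin{equation}\label{eq:Psi}
\nabla\Psi=\sum_jr_j\theta_j,\qquad\nabla^2\Psi=\sum_{j<l}r_jr_l(\theta_j-\theta_l)(\theta_j-\theta_l)^\top .
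\end{equation}
In the setting of Definition \ref{def:adm}, write a sample as $X=\Delta V+Z$, with $Z$ standard Gaussian and independent of $V$. Let $J$ be a label with $\PP(J=j\mid V,Z)=r_j(X)$. For components of positive weight, \eqref{eq:EM} reads
\begin{equation}\label{eq:label}
w_j^+=\PP(J=j),\qquad\theta_j^+=\Delta\,\E[V\mid J=j]+\E[Z\mid J=j].
\end{equation}
For any event $A$ of positive probability and any vector $h$, Jensen's inequality gives $\exp\ip h{\E[Z\mid A]}\le e^{\|h\|^2/2}/\PP(A)$. Taking $h=\E[Z\mid A]$ yields
\begin{equation}\label{eq:noise}
\|\E[Z\mid A]\|^2\le2\log(1/\PP(A)).
\end{equation}
Jensen's inequality with the weights $r_j(X)$ gives the usual ascent property,
\begin{equation}\label{eq:ascent}
L(\mu^+)-L(\mu)\ge\sum_jw_j^+\log\frac{w_j^+}{w_j}+\frac12\sum_jw_j^+\|\theta_j^+-\theta_j\|^2 .
\end{equation}
Both sums are nonnegative and continuous in the configuration. Hence every limit point of a bounded EM trajectory is \emph{stationary}, meaning that the step does not change its components of positive weight. The same holds for sample EM.

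\subsection{Confinement of spare components: Proof of Theorem \ref{thm:trap}}\label{sec:trap}

Constants $c,C$ depend only on $\pi$. We take $\delta$ small in terms of $\pi$, and then $\Delta$ large in terms of $\pi$ and $\delta$. No constant depends on $k$ or $d$.

Divide the labels into the groups $I_0=\{4,\dots,k\}$ and $I_i=\{i\}$ for $i=1,2,3$. The first lemma controls each group as a whole.

\begin{lemma}\label{lm:coarse}
Let $\mu\in\cR_k(\delta)$ and $0\le i\le3$. Then $\PP(J\notin I_i\mid V=u)\le\Delta^{-10}$ for all $u\in U_i$. In $\mu^+$, the group $I_i$ has total weight at least $3\pi_{\min}/4$, and its barycentre is within $\delta\Delta/16$ of $\Delta z_i$. Moreover, EM has exactly one fixed point $\nu$ in $\cR_4(\delta)$.
\end{lemma}

This does not prevent a central component of very small weight from drifting away over a long time. The next lemma does, and it is the main step. Let $B$ be the closed ball of radius $\delta\Delta$ about the origin, let $\cov(\mu)$ be the covariance matrix of $\mu$, and put
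\[
\varsigma(\mu):=\sum_{i=1}^3\|\theta_i^+-\theta_i\|^2 .
\]

\begin{lemma}[Curvature estimate]\label{lm:curv}
For all $\mu\in\cR_k(\delta)$ and $\theta\in B$, the Jacobian $\nabla T_\mu(\theta)$ is symmetric and
\[
0\preceq\nabla T_\mu(\theta)\preceq\big(1+e^{-12.9\Delta^2}\varsigma(\mu)\big)I-e^{-12.7\Delta^2}\cov(\mu).
\]
\end{lemma}

The term containing $\varsigma$ allows the fitted centres to be tilted out of the true plane. It is harmless because it is summable in time.

\medskip
\noindent\emph{Invariance.} Let $\mu_0\in\cR_k(\delta/8)$, and suppose that $\mu_0,\dots,\mu_t\in\cR_k(\delta)$. Joint convexity of the divergence gives $\KL(f_*\|f_{\mu_0})\le C\Delta^2$. By \eqref{eq:ascent} and the bound on the outer weights in Lemma \ref{lm:coarse}, we have $\sum_{s\le t}\varsigma(\mu_s)\le C\Delta^2$. By Lemma \ref{lm:curv}, the set of central centres of $\mu_{t+1}$ has diameter at most
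\[
\frac{\delta\Delta}4\prod_{s\le t}\big(1+e^{-12.9\Delta^2}\varsigma(\mu_s)\big)
\le\frac{\delta\Delta}4\exp\big(C\Delta^2e^{-12.9\Delta^2}\big)\le\frac{\delta\Delta}2 .
\]
Their barycentre has norm at most $\delta\Delta/16$, so they all lie in $B$. Lemma \ref{lm:coarse} gives the remaining conditions for $\mu_{t+1}\in\cR_k(\delta)$. By induction, the trajectory stays in this compact set.

\medskip
\noindent\emph{Convergence.} Let $\mu$ be a limit point. It is stationary, so $\varsigma(\mu)=0$. Suppose that its mixing measure has two distinct central atoms $\theta,\theta'$, and put $e=\theta-\theta'$. Then $e^\top\cov(\mu)e>0$, and Lemma \ref{lm:curv} gives
\[
\ip e{T_\mu(\theta)-T_\mu(\theta')}<\|e\|^2 .
\]
This is impossible, since $T_\mu$ fixes both points. So the mixing measure has four atoms, and it equals $\nu$ by Lemma \ref{lm:coarse}. This proves (ii).

Since EM increases $L$, it follows that $L(\mu_0)\le L(\nu)$ for every $\mu_0\in\cR_k(\delta/8)$. Divide the central weight of $\nu$ equally among $k-3$ coincident components. By Lemma \ref{lm:coarse} and $\nu^+=\nu$, this configuration is interior to $\cR_k(\delta/8)$. This proves (i).

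\medskip
\noindent\emph{The likelihood gap.} Let $\mu\in\cR_4(\delta)$. We have $f_*(X)\ge\pi_{\min}\varphi(Z)$ and $f_\mu(X)\le\max_{j\le4}\varphi(X-\theta_j)$. Therefore
\begin{equation}\label{eq:gap}
\KL(f_*\|f_\mu)\ge\tfrac12\E\min_{j\le4}\|\Delta V-\theta_j\|^2-C\Delta\ge c\Delta^2 .
\end{equation}
The last step holds because (A3) forces $\|u\|^2\ge126$ for each nonzero atom $u$ of $\pi$, whereas $\|\theta_j\|\le(10+\delta)\Delta$. \hfill$\square$

\subsection{The empirical likelihood: Proof of Corollary \ref{cor:sample}}

When $d=2$, we have $\cov(\mu)\succeq c\Delta^2I$ and $\varsigma(\mu)\le C\Delta^2$ on $\cR_k(\delta)$. By Lemma \ref{lm:curv}, the Lipschitz constant of $T_\mu$ on $B$ is then bounded by a number below one, independent of $\mu$ and $k$.

Let $B'$ be the closed disc of radius $11\Delta$. Pairs $(\mu,\theta)$, with $\mu$ a probability measure on $B'$ and $\theta\in B'$, form a compact metric space. The functions $\log f_\mu(x)$ and $\varphi(x-\theta)/f_\mu(x)$, and the first two $\theta$-derivatives of the latter, are continuous in $(\mu,\theta)$. They are bounded by $C'e^{C'\|x\|}$ for some $C'=C'(\Delta)$. The uniform strong law of large numbers shows that $L_n$ and the sample versions of $D_\mu,T_\mu,\nabla T_\mu$ converge uniformly to their population versions.

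Thus, almost surely for large $n$ and for all $k$, a step of sample EM on $\cR_k(\delta)$ shrinks the central diameter by a fixed factor. It also satisfies the bounds on group weights and barycentres in Lemma \ref{lm:coarse}, with $3/4$ and $1/16$ replaced by $2/3$ and $1/10$. Trajectories started in $\cR_k(\delta/8)$ therefore stay in $\cR_k(\delta)$, and their limiting mixing measures are fixed points of sample EM in $\cR_4(\delta)$.

These fixed points form a nonempty compact subset of the interior of $\cR_4(\delta/8)$. Let $\nu_n$ maximize $L_n$ on this subset. By the ascent property, $L_n\le L_n(\nu_n)$ on $\cR_k(\delta/8)$ for every $k$. The gap follows from \eqref{eq:gap}, uniform convergence, and $\hat L_n\ge L_n(\mu_*)\to L(\mu_*)$. \hfill$\square$

\subsection{Random initialization: Proof of Theorem \ref{thm:random}}\label{sec:random}

We show that, after relabelling, $\mu_2\in\cR_k(\delta/8)$ with high probability. In the first step, the noise in the $d-2$ irrelevant coordinates nearly determines the labels, so all centres move to within $o(\Delta)$ of the origin. Their convex hull then has three sharp vertices. In the second step, these three components take all the outer clusters, and the others are left with the central one.

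It suffices to argue along a sequence with $k\to\infty$ and $\log k\le d^{1/100}$, so that $d\to\infty$ as well. Error terms are uniform over the components. Set
\[
N=d-2,\qquad\ell=\sqrt{\log k},\qquad\Lambda=d^{1/100}\ge\ell^2,\qquad\beta=\Delta^2/\sqrt N\sim d^{-1/10}.
\]

Besides admissibility, we use two properties of $\pi^{(10)}$. First, rotational symmetry gives $\E V=0$ and $\cov(V)=sI_2$ for some $s>0$. Second, the point $o_i:=3z_i\in U_i$ satisfies
\begin{equation}\label{eq:leader}
\ip u{o_i}>0,\qquad\ip uv\le0.975\ip u{o_i}\qquad\text{for all }u\in U_i\text{ and all atoms }v\ne o_i\text{ of }\pi .
\end{equation}
Indeed, for $u=(8,\pm13)$ we have $\ip u{o_1}=240$, and the other inner products are at most $233$. For $u=o_1$ we have $\ip u{o_1}=900$, and the others are at most $30\sqrt{233}$.

Write the initial centres as $(\Delta v_j+g_j,\eta_j)\in\R^2\times\R^N$, where $v_j\sim\pi$, the vectors $g_j,\eta_j$ are standard Gaussian, and all are independent. Define $a\in\R^k$ by
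\[
a_j:=\frac{N-\|\eta_j\|^2}{2\sqrt N}.
\]

\begin{lemma}\label{lm:init}
With probability tending to one:
\begin{enumerate}
\item[(a)] $\max_j\|g_j\|\le\Lambda$ and $\max_{j,l}|\ip{\eta_j}{\eta_l}/N-\mathbf 1_{j=l}|\le C\sqrt{\Lambda/N}$;
\item[(b)] $\|a\|_\infty\le1.001\ell$, at least $k/4$ of the $a_j$ are nonnegative, and $v_{j_0}=0$ for some $j_0$;
\item[(c)] for $i=1,2,3$ there is $j_i$ with $v_{j_i}=o_i$ and $a_{j_i}\le-0.999\ell$, such that $a_j\ge a_{j_i}+\ell^{-2}$ for every other $j$ with $v_j=o_i$.
\end{enumerate}
\end{lemma}

We compare the first step with a competition among independent standard normal variables $\zeta_1,\dots,\zeta_k$. For $b\in\R^k$, let
\[
P_j(b):=\PP\big(b_j+\zeta_j>b_l+\zeta_l\text{ for all }l\ne j\big).
\]
Call $b$ \emph{regular} if $\|b\|_\infty\le1.1\ell$ and at least $k/4$ of its entries are at least $-1$. We write $\partial_h$ for the derivative in the direction $h\in\R^k$.

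\begin{lemma}\label{lm:argmax}
For large $k$, regular $b$ and every $j$:
\begin{enumerate}
\item[(a)] $P_j(b)\ge k^{-10}$ and $|\partial_h^2P_j(b)|\le C\ell^2\|h\|_\infty^2P_j(b)$;
\item[(b)] $\partial_h\log P_j(b)=\sum_{l\ne j}\lambda_{jl}(h_j-h_l)$, with coefficients $0\le\lambda_{jl}\le k^{-1/100}$ depending on $b$;
\item[(c)] $\lambda_j:=\sum_{l\ne j}\lambda_{jl}$ lies in $[\ell/10,5\ell]$, and $b_j\le b_l$ implies $\frac12(b_l-b_j)\le\lambda_j-\lambda_l\le b_l-b_j$.
\end{enumerate}
\end{lemma}

From now on, $\lambda_j$ and $\lambda_{jl}$ are evaluated at $b=a$.

\begin{lemma}[The first step]\label{lm:first}
With probability tending to one, the weights and centres of $\mu_1$ satisfy
\[
w_j\ge k^{-11},\qquad\|\theta_j-s\Delta\beta\lambda_jv_j\|=o(\Delta\beta\ell^{-2})\qquad\text{for all }j .
\]
\end{lemma}

We work on the events of Lemmas \ref{lm:init} and \ref{lm:first}, and write $(w_j,\theta_j)$ for $\mu_1$. Note that $\|\theta_j\|^2\le C\Delta^2\beta^2\ell^2\le Cd^{0.21}$.

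\medskip
\noindent\emph{Three components stand out.} Fix $i\in\{1,2,3\}$, $u\in U_i$ and $j\ne j_i$. If $v_j=o_i$, then Lemmas \ref{lm:init}(c) and \ref{lm:argmax}(c) give $\lambda_{j_i}-\lambda_j\ge\ell^{-2}/2$. If $v_j\ne o_i$, we use $a_j\ge a_{j_i}-0.002\ell$, which gives $\lambda_j\le\lambda_{j_i}+0.002\ell\le1.02\lambda_{j_i}$. Since $1.02\cdot0.975<1$, \eqref{eq:leader} shows in both cases that $\ip u{\lambda_{j_i}o_i-\lambda_jv_j}\ge c\ell^{-2}$. By Lemma \ref{lm:first},
\begin{equation}\label{eq:margin}
\ip{\Delta u}{\theta_{j_i}-\theta_j}\ge c\Delta^2\beta\ell^{-2}\ge c\,d^{0.29}.
\end{equation}

\noindent\emph{The second step.} Let $p_j(u):=\E r_j(\Delta u+Z)$. From $r_j\le r_j/r_{j_i}$ and \eqref{eq:margin},
\begin{equation}\label{eq:lose}
p_j(u)\le k^{11}\exp(-cd^{0.29}+Cd^{0.21})\le\exp(-cd^{0.29}/2)\qquad(u\in U_i,\ j\ne j_i).
\end{equation}
On the other hand, $\E\Psi(Z)\le\log\E e^{\Psi(Z)}=0$. So for every $j$,
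\begin{equation}\label{eq:share}
p_j(0)\ge\exp\big(\E\log r_j(Z)\big)\ge w_je^{-\|\theta_j\|^2/2}\ge\exp(-Cd^{0.21}).
\end{equation}
Let $j\notin\{j_1,j_2,j_3\}$. By \eqref{eq:lose} and \eqref{eq:share}, $\PP(V\ne0\mid J=j)\to0$. By \eqref{eq:noise} and \eqref{eq:share}, $\|\E[Z\mid J=j]\|\le Cd^{0.105}$. Hence \eqref{eq:label} gives $\|\theta_j^+\|=o(\Delta)$.

Now consider $j_i$ with $i\in\{1,2,3\}$. By \eqref{eq:lose} and the bound on $k$, we have $p_{j_i}(u)\to1$ on $U_i$, and $p_{j_i}(u)\to0$ on the other two outer sets. Also $\|\theta_{j_i}\|\ge c\,d^{0.1}\ell$ and $\|\theta_{j_0}\|=o(\|\theta_{j_i}\|)$. Using $r_{j_i}\le(r_{j_i}/r_{j_0})^{1/2}$, we get
\[
p_{j_i}(0)\le k^{11/2}\exp\Big(\tfrac18\|\theta_{j_i}-\theta_{j_0}\|^2-\tfrac14\|\theta_{j_i}\|^2+\tfrac14\|\theta_{j_0}\|^2\Big)\to0 .
\]
By \eqref{eq:label}, \eqref{eq:noise} and (A1), $w_{j_i}^+\to\pi(U_i)$ and $\theta_{j_i}^+=\Delta z_i+o(\Delta)$. The other weights therefore sum to $\pi(U_0)+o(1)$.

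After relabelling $j_1,j_2,j_3$ as $1,2,3$, we have $\mu_2\in\cR_k(\delta/8)$. Theorem \ref{thm:trap} and the ascent property complete the proof. \hfill$\square$

\subsection{Maxima that resist splitting: Proof of Theorem \ref{thm:nonpar}}

The inequality $\log x\le x-1$ gives
\[
L(\mu)-L(\nu)\le\int D_\nu\,\de\mu-1,
\]
with strict inequality unless $\mu=\nu$. It therefore suffices to find $\nu\ne\mu_*$ with $D_\nu\le1$ near the support of $\nu$. If both measures lie in $\R^2\subset\R^d$, then $D_\nu$ depends only on the first two coordinates. So we may take $d=2$.

We work at a small spatial scale, where the likelihood is governed by moments \cite{KB} and $D_\nu$ is close to a polynomial. Identify $\R^2$ with $\mathbb C$, let $\omega$ be a primitive cube root of unity, and put
\[
A:=\{4\omega^j,\,-3\omega^j:j=0,1,2\},\qquad
p_*(\theta):=(|\theta|^2-11)\,\mathrm{Re}\,\theta^3-8|\theta|^4+162|\theta|^2-864 .
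\]
The zero set of $p_*$ is an instance of a classical object, a real quintic curve with six isolated nodes. Let $\cV$ be the space of real polynomials on $\R^2$ of degree at most five. For a smooth function $g$, let $\mathsf Eg\in\R^{18}$ list its values and gradients on $A$.

\begin{lemma}\label{lm:quintic}
(a) $\mathsf Ep_*=0$, and $\nabla^2p_*$ is negative definite on $A$. (b) The map $\mathsf E:\cV\to\R^{18}$ is onto. (c) No nonzero $p\in\cV$ is nonnegative on $\R^2$ and vanishes on $A$.
\end{lemma}

Call a finitely supported signed measure \emph{feasible} if it is nonnegative off $A$. Feasible measures induce a convex cone of linear functionals on $\cV$. By (c), this cone lies in no closed half-space, so it is the whole dual space. For each multi-index $\alpha$ with $|\alpha|\le5$, we can thus choose feasible $\sigma_\alpha^\pm$ with $\int u^\gamma\sigma_\alpha^\pm(\de u)=\pm\alpha!\,\mathbf 1_{\gamma=\alpha}$ for all $|\gamma|\le5$. For $Q=\sum_\alpha Q_\alpha\theta^\alpha\in\cV$ and $0<\epsilon<1$, set
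\[
\sigma_{\epsilon,Q}:=\frac12\sum_{|\alpha|\le5}\Big[(4+\epsilon^{5-|\alpha|}Q_\alpha)\sigma_\alpha^++(4-\epsilon^{5-|\alpha|}Q_\alpha)\sigma_\alpha^-\Big].
\]
This measure is affine in $Q$, and it is feasible if $\max_\alpha|Q_\alpha|\le4$.

Let $\nu_\epsilon$ be uniform on $\epsilon A$, and define
\[
K_\epsilon(\theta,v):=\int\frac{\varphi(x-\theta)\varphi(x-v)}{f_{\nu_\epsilon}(x)}\de x,\qquad
g_{\epsilon,Q}(\theta):=\epsilon^{-5}\int K_\epsilon(\theta,\epsilon u)\,\sigma_{\epsilon,Q}(\de u).
\]
The kernel is jointly smooth in $(\epsilon,\theta,v)$, including at $\epsilon=0$, where it equals $e^{\ip\theta v}$. Taylor expansion in $v$ gives
\begin{equation}\label{eq:gQ}
g_{\epsilon,Q}=\sum_{|\alpha|\le5}Q_\alpha\,\partial_v^\alpha K_\epsilon(\cdot,0)+O(\epsilon)=Q+O(\epsilon)
\end{equation}
in the $C^6$ norm on the unit disc, uniformly for bounded $Q$.

Let $\mathsf J_\epsilon(Q)$ be the Taylor polynomial of $g_{\epsilon,Q}$ at $0$ of degree five. The affine map $\mathsf J_\epsilon:\cV\to\cV$ tends to the identity, so it is invertible for small $\epsilon$. For $p\in\cV$, put
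\[
Q_\epsilon(p):=\mathsf J_\epsilon^{-1}\big(\epsilon^5p(\cdot/\epsilon)\big),\qquad
G_{\epsilon,p}(\theta):=\epsilon^{-5}g_{\epsilon,Q_\epsilon(p)}(\epsilon\theta).
\]
The degree-five Taylor polynomial of $G_{\epsilon,p}$ is $p$. By \eqref{eq:gQ}, its sixth derivatives are $O(\epsilon)$ on the disc of radius $5$, uniformly for bounded $p$. Hence $G_{\epsilon,p}=p+O(\epsilon)$ in $C^2$ on that disc.

The affine maps $p\mapsto\mathsf EG_{\epsilon,p}$ thus converge to the surjection $\mathsf E$, which vanishes at $p_*$. So there are $p_\epsilon\to p_*$ with $\mathsf EG_{\epsilon,p_\epsilon}=0$. The polynomial $Q:=Q_\epsilon(p_\epsilon)$ tends to the top-degree part of $p_*$, which is $x^5-2x^3y^2-3xy^4$ in Cartesian coordinates. Fix a small $\epsilon$. Then $\sigma:=\sigma_{\epsilon,Q}$ is feasible, and $g:=g_{\epsilon,Q}$ has a strict local maximum with value $0$ at each point of $\epsilon A$.

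Let $\nu:=\nu_\epsilon$. The integral of $K_\epsilon$ against $\nu$ in either variable is $1$, so $\sigma(\R^2)=\epsilon^5\int g\,\de\nu=0$. Let $\tilde\sigma$ be the image of $\sigma$ under $u\mapsto\epsilon u$. For small $t>0$, the measure $\mu_*:=\nu+t\tilde\sigma$ is a finitely supported probability measure, and $D_\nu=1+t\epsilon^5g$. Thus $D_\nu\le1$ near $\epsilon A$. Finally, $\mu_*\ne\nu$ because $g\not\equiv0$. \hfill$\square$

\appendix
\section{Proofs of technical lemmas}\label{app}

\subsection{Proofs of technical lemmas in subsection \ref{sec:trap}}

Let $W=\sum_{j\ge4}w_j$, and let $\vartheta=W^{-1}\sum_{j\ge4}w_j\theta_j$ be the central barycentre. Put $M_i(x):=\sum_{j\in I_i}w_je^{\ip{\theta_j}x-\|\theta_j\|^2/2}$. By Jensen's inequality,
\begin{equation}\label{eq:min0}
\Psi(x)\ge\log M_0(x)\ge\ip\vartheta x-C\delta\Delta^2 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lm:coarse}]
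Consider the event on which $|\ip{\theta_i}Z|\le\delta\Delta^2$ for $i\le3$, $|\ip\vartheta Z|\le\delta\Delta^2$, and $M_0(Z)\le e^{\delta\Delta^2}$. Since $\E M_0(Z)=W\le1$, Gaussian tail bounds and Markov's inequality show that its probability is at least $1-\Delta^{-11}$. On this event, using \eqref{eq:min0}, we have for every atom $u$ of $\pi$
\[
\log M_i(\Delta u+Z)=\Delta^2\big(\ip{z_i}u-\tfrac12\|z_i\|^2+O(\delta)\big),\qquad0\le i\le3 .
\]
Given $X$, the label lies in $I_i$ with probability proportional to $M_i(X)$. For small $\delta$, (A2) now gives the first assertion.

Together with (A1), this yields
\begin{equation}\label{eq:zhat}
\PP(J\in I_i)=\pi(U_i)+O(\Delta^{-10}),\qquad\hat z_i:=\E[V\mid J\in I_i]=z_i+O(\Delta^{-10}).
\end{equation}
The new barycentre of $I_i$ is $\E[X\mid J\in I_i]$, which is $\Delta z_i+O(1)$ by \eqref{eq:noise}. This proves the second assertion.

In particular, EM maps the compact convex set $\cR_4(\delta)$ into itself. Let $k=4$, and let a dot denote differentiation along a unit direction in the space of configurations. Then
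\[
\dot r_j=\sum_{l\ne j}r_jr_l(\xi_j-\xi_l),\qquad\xi_j:=\dot w_j/w_j+\ip{\dot\theta_j}{X-\theta_j}.
\]
The variables $\xi_j$, and $\ip eX$ for a unit vector $e$, have $L^4$ norm $O(\Delta)$. By the first assertion, $\E[r_j^2r_l^2]\le\Delta^{-10}$ for $j\ne l$. By H\"older's inequality, the derivatives of $w_j^+=\E r_j$ and $\theta_j^+=\E[Xr_j]/\E r_j$ are $O(\Delta^{-3})$. So EM is a contraction of $\cR_4(\delta)$, and it has a unique fixed point there.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:curv}]
Write $F\lessapprox G$ for $F\le e^{C\delta\Delta^2}G$. Since $\Delta$ is large in terms of $\delta$, this notation absorbs constants, powers of $\Delta$, and factors $e^{C\Delta}$.

Fix $\theta\in B$. For each atom $u$ of $\pi$, let $q_u$ be the probability density proportional to
\[
\frac{\varphi(x-\theta)\varphi(x-\Delta u)}{f_\mu(x)}=e^{\Delta\ip u\theta}\varphi(x-\theta-\Delta u)e^{-\Psi(x)},
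\]
and let $D_u$ be the integral of this function. Then $D_\mu(\theta)=\sum_u\pi(u)D_u$. Put $\alpha_u=\pi(u)D_u/D_\mu(\theta)$. Differentiating under the integral shows that $\nabla T_\mu(\theta)$ is the covariance matrix of $\sum_u\alpha_uq_u$, so it is symmetric and nonnegative. By integration by parts and \eqref{eq:Psi}, the mean of $q_u$ is
\[
m_u=\theta+\Delta u-\sum_j(\E_{q_u}r_j)\theta_j .
\]
Fix a unit vector $e$. The law of total variance gives
\begin{equation}\label{eq:total}
e^\top\nabla T_\mu(\theta)e\le\sum_u\alpha_u\var_{q_u}\ip ex+\sum_{u\ne0}\alpha_u\ip e{m_u-m_0}^2 .
\end{equation}
We compare both sums with
\[
Q:=e^\top\cov(\mu)e=\sum_jw_j\ip e{\theta_j-\bar\theta}^2,\qquad\bar\theta:=\sum_jw_j\theta_j .
\]

\noindent\emph{Step 1: upper bounds.} For every $j$ there is a vector $\chi_j$ with $\|\chi_j\|\le2\delta\Delta$ and
\begin{equation}\label{eq:rj}
r_j(x)\lessapprox w_je^{\ip{\chi_j}x}\qquad\text{for all }x .
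\end{equation}
For $j\le3$ take $\chi_j=0$. For $j\ge4$ take $\chi_j=\theta_j-\vartheta$ and use \eqref{eq:min0}.

Let $u\ne0$, and take $y$ from (A3). Average the three inequalities $\Psi(x)\ge\log M_i(x)$, $i=1,2,3$, with the barycentric coordinates of $y$. This gives
\[
\Psi(x)\ge\ip{\tilde y}x-(50+C\delta)\Delta^2,\qquad\text{where }\|\tilde y-\Delta y\|\le\delta\Delta .
\]
Combining this with \eqref{eq:rj} and the Gaussian moment generating function, we obtain
\begin{align}
D_u\E_{q_u}r_j&=e^{\Delta\ip u\theta}\,\E\big[(r_je^{-\Psi})(\theta+\Delta u+Z)\big]\notag\\
&\lessapprox w_j\exp\Big(\Delta^2\big(50-\ip yu+\tfrac12\|y\|^2\big)\Big)\le w_je^{-13\Delta^2}.\label{eq:Du}
\end{align}
The same computation with \eqref{eq:min0} gives $D_0\E_{q_0}r_j\lessapprox w_j$. Summing over $j$, we get $D_0\lessapprox1$ and $D_u\lessapprox e^{-13\Delta^2}$ for $u\ne0$. In particular, $D_\mu\lessapprox1$ on $B$.

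\medskip
\noindent\emph{Step 2: lower bounds.} For every $x$,
\[
e^{\Psi(x+Z)-\Psi(x)}=\sum_jr_j(x)e^{\ip{\theta_j}Z}\le e^{\sum_{i\le3}|\ip{\theta_i}Z|}\Big(1+\sum_{j\ge4}r_j(x)e^{\ip{\theta_j}Z}\Big).
\]
Taking logarithms and applying Jensen's inequality to the last factor, we get $\E\Psi(x+Z)\le\Psi(x)+C\delta\Delta^2$. Also $\Psi(x)\le\max_j(\ip{\theta_j}x-\|\theta_j\|^2/2)$. This maximum is at most $C\delta\Delta^2$ at $x=\theta$, and at the midpoints $x_i:=\Delta z_i/2$ for $i=1,2,3$.

It follows that $D_0\ge\exp(-\E\Psi(\theta+Z))\gtrapprox1$. With Step 1, this gives $\alpha_0\ge1/2$ and, for $u\ne0$,
\begin{equation}\label{eq:weights}
\alpha_u\lessapprox e^{-13\Delta^2},\qquad\alpha_u\E_{q_u}r_j\lessapprox e^{-13\Delta^2}w_j,\qquad\E_{q_0}r_j\lessapprox w_j .
\end{equation}

Next let $i\le3<j$, and put $F(x)=\ip{\theta_i+\theta_j}x-\frac12\|\theta_i\|^2-\frac12\|\theta_j\|^2-3\Psi(x)$. The preceding bounds give $\E F(x_i+Z)\ge-C\delta\Delta^2$. Shifting the Gaussian mean from $\theta$ to $x_i$ and applying Jensen's inequality,
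\begin{equation}\label{eq:overlap}
\E_{q_0}[r_ir_j]=\frac{w_iw_j}{D_0}\E e^{F(\theta+Z)}
\ge\frac{w_iw_j}{D_0}e^{\E F(x_i+Z)-\|x_i-\theta\|^2/2}\gtrapprox w_iw_je^{-12.5\Delta^2}.
\end{equation}

\noindent\emph{Step 3: the first sum in \eqref{eq:total}.} The Brascamp--Lieb inequality \cite{BL} states that a probability density $e^{-U}$ with $\nabla^2U\succ0$ satisfies $\var(g)\le\E[\nabla g^\top(\nabla^2U)^{-1}\nabla g]$. For $q_u$ we have $\nabla^2U=I+\nabla^2\Psi$, and $0\preceq\nabla^2\Psi\preceq C\Delta^2I$. Hence
\[
\var_{q_u}\ip ex\le1-\frac{\E_{q_u}[e^\top\nabla^2\Psi\,e]}{1+C\Delta^2}\le1 .
\]
Let $S$ and $S'$ be independent, distributed as $\ip e{\theta_j}$ under $\mu$ conditioned on the outer and on the central components respectively. The law of total variance gives $Q\le\var S+\var S'+(\E S-\E S')^2=\E(S-S')^2$. Therefore
\[
\sum_{i\le3<j}w_iw_j\ip e{\theta_i-\theta_j}^2=W(1-W)\E(S-S')^2\ge cQ .
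\]
By \eqref{eq:Psi}, \eqref{eq:overlap} and $\alpha_0\ge1/2$, the first sum in \eqref{eq:total} is at most $1-e^{-(12.5+C\delta)\Delta^2}Q$.

\medskip
\noindent\emph{Step 4: the second sum in \eqref{eq:total}.} We have
\[
m_u-m_0=\Delta u-\sum_j(\E_{q_u}r_j)(\theta_j-\bar\theta)+\sum_j(\E_{q_0}r_j)(\theta_j-\bar\theta).
\]
By Jensen's inequality and \eqref{eq:weights}, the second sum is $\lessapprox e^{-13\Delta^2}(Q+\max_u\ip e{\Delta u}^2)$.

It remains to bound $\ip e{\Delta u}$. For $i=1,2,3$, Gaussian integration by parts gives $\E[Zr_i(X)]=\E[r_i(X)(\theta_i-\nabla\Psi(X))]$. So \eqref{eq:label} can be written as
\[
\Delta\hat z_i-\bar\theta=(\theta_i^+-\theta_i)+\sum_j\rho_{ij}(\theta_j-\bar\theta),\qquad\rho_{ij}:=\frac{\E[r_i(X)r_j(X)]}{w_i^+}.
\]
Here $(\rho_{ij})_j$ is a probability vector. It satisfies $\rho_{ij}\le Cw_j^+\lessapprox w_j$, because $D_\mu\lessapprox1$ on $B$ and the outer weights are bounded below. Thus $\ip e{\Delta\hat z_i-\bar\theta}^2\lessapprox\varsigma(\mu)+Q$. The points $\hat z_i$ lie exactly in the plane $\R^2$. By \eqref{eq:zhat}, each atom $u$ is a linear combination of $\hat z_1-\hat z_3$ and $\hat z_2-\hat z_3$ with bounded coefficients. Hence $\ip e{\Delta u}^2\lessapprox\varsigma(\mu)+Q$.

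Altogether,
\[
e^\top\nabla T_\mu(\theta)e\le1-e^{-(12.5+C\delta)\Delta^2}Q+e^{-(13-C\delta)\Delta^2}\big(Q+\varsigma(\mu)\big).
\]
Choosing $\delta$ with $C\delta\le0.1$, and then $\Delta$ large, proves the lemma.
\end{proof}

\subsection{Proofs of technical lemmas in subsection \ref{sec:random}}

Let $\phi$ and $\Phi$ be the standard normal density and distribution function on $\R$.

\begin{proof}[Proof of Lemma \ref{lm:init}]
Part (a) follows from Gaussian tails, Bernstein's inequality and a union bound, since $\log k\le\Lambda$. The last two claims of (b) follow from the law of large numbers, since $\PP(a_j\ge0)\to1/2$ and $\pi(U_0)>0$.

The variable $\sqrt2a_j$ is a standardized sum of $N$ i.i.d.\ variables with an exponential moment. Cram\'er's theorem \cite[Chapter VIII]{Pet} gives $\PP(\pm\sqrt2a_j>x)=(1+o(1))(1-\Phi(x))$ for $0\le x=o(N^{1/6})$. This range contains all $x=O(\ell)$, so a union bound gives $\|a\|_\infty\le1.001\ell$ with probability tending to one.

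Define $x_k\sim\sqrt2\,\ell$ by $k(1-\Phi(x_k))=1$. As $v_j$ is independent of $a_j$, for every fixed $y\in\R$ we have
\[
k\,\PP\big(v_j=o_i,\ x_k(-\sqrt2a_j-x_k)>y\big)\to\pi(o_i)e^{-y}.
\]
By independence over $j$, the two largest of the points $x_k(-\sqrt2a_j-x_k)$ with $v_j=o_i$ converge in law to the two largest points of a Poisson process of intensity $\pi(o_i)e^{-y}\de y$. These are finite and distinct. So the smallest such $a_j$ is $-(1+o_{\PP}(1))\ell$, and its distance to the next one exceeds $\ell^{-2}$ with probability tending to one.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:argmax}]
Label $j$ wins if $\zeta_j>4.2\ell$ and $\max_{l\ne j}\zeta_l\le2\ell$. This gives $P_j(b)\ge k^{-10}$.

Let $H=\phi/\Phi$ and $\psi(x)=x+H(x)$, so that $H'=-\psi H$. For a standard normal $\zeta$, we have $\psi(x)=\E[x-\zeta\mid\zeta<x]>0$ and $\psi'(x)=\var(\zeta\mid\zeta<x)>0$. Thus $H$ decreases, $\psi$ increases, and both are $1$-Lipschitz. Put
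\[
F(t)=\prod_l\Phi(t-b_l),\qquad S(t)=(\log F)'(t)=\sum_lH(t-b_l).
\]
Then
\begin{equation}\label{eq:Pj}
P_j(b)=\int\phi(t-b_j)\prod_{l\ne j}\Phi(t-b_l)\,\de t=\int H(t-b_j)F(t)\,\de t .
\end{equation}
Define $t_*$ by $S(t_*)=1$. By regularity, $S(1.3\ell)\ge\frac k4\phi(1.3\ell+1)>1$ and $S(3\ell)\le2k\phi(1.9\ell)<1$. Hence $1.3\ell\le t_*\le3\ell$.

For $|x|\le1.1\ell$, let $\E_x$ denote expectation in $t$ under the density proportional to $H(t-x)F(t)$. Its logarithmic derivative is $S(t)-\psi(t-x)$. For $t\ge t_*$, this is at most $1-0.2\ell$. On $[t_*-\frac12,t_*]$ we have $-S'/S\ge\min_l\psi(t-b_l)\ge0.2\ell-\frac12$. So for $t\le t_*-\frac12$, the logarithmic derivative is at least $e^{0.1\ell-1/4}-\psi(4.1\ell)\ge\ell^3$. Consequently $(t-t_*)_+$ and $(t_*-\frac12-t)_+$ are stochastically dominated by exponential variables of rates $0.2\ell-1$ and $\ell^3$. For large $k$,
\begin{equation}\label{eq:conc}
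\E_x(t-t_*)^2\le\tfrac12,\qquad\E_x(t_*-1-t)_+\le e^{-\ell^3/2}.
\end{equation}

For $l\ne j$, \eqref{eq:Pj} and \eqref{eq:conc} give
\[
0\le\lambda_{jl}:=-\frac{\partial\log P_j}{\partial b_l}=\E_{b_j}H(t-b_l)\le H(0.2\ell-1)+e^{-\ell^3/2}\le k^{-1/100}.
\]
Adding a constant to all entries of $b$ does not change $P_j$. This proves (b), and shows that $\lambda_j=\partial\log P_j/\partial b_j$. By \eqref{eq:Pj}, $\lambda_j=\lambda(b_j)$, where $\lambda(x):=\E_xt-x$ and $F$ is held fixed. By \eqref{eq:conc}, $0.2\ell-1\le\lambda(x)\le4.1\ell+1$. Since $\psi$ is increasing and $1$-Lipschitz,
\[
\lambda'(x)=\cov_x\big(t,\psi(t-x)\big)-1\in[-1,-\tfrac12].
\]
This proves (c).

For the second derivative, we may subtract $h_j$ from all entries of $h$, which at most doubles $\|h\|_\infty$. Differentiating the first integral in \eqref{eq:Pj} twice gives
\[
|\partial_h^2P_j|\le4\|h\|_\infty^2P_j\,\E_{b_j}\big[S^2+|S'|\big].
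\]
Let $\bar\psi=\psi(t+1.1\ell)$. Then $|S'|\le S\bar\psi$, and $\E_{b_j}\bar\psi^2\le C\ell^2$ by \eqref{eq:conc}. Integration by parts gives
\[
\E_{b_j}S^2=\E_{b_j}\big[S\psi(t-b_j)-S'\big]\le2\E_{b_j}[S\bar\psi].
\]
By Cauchy--Schwarz, both $\E_{b_j}S^2$ and $\E_{b_j}|S'|$ are at most $C\ell^2$. This completes (a).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:first}]
Fix an initialization in the event of Lemma \ref{lm:init}. Every $b$ with $\|b-a\|_\infty\le1$ is regular. By Lemma \ref{lm:argmax}, $\log P_j$ is $10\ell$-Lipschitz in the sup norm on this set. Taylor's formula then gives
\begin{equation}\label{eq:taylor}
P_j(a+h)=P_j(a)\Big(1+\sum_{l\ne j}\lambda_{jl}(h_j-h_l)+O(\ell^2\|h\|_\infty^2)\Big)\qquad\text{if }\|h\|_\infty\le1/\ell .
\end{equation}

Let $\mathsf s_j(x)=e^{x_j}/\sum_le^{x_l}$. Write a sample from cluster $u$ as $X=(\Delta u+g,G)$. Its responsibilities under $\mu_0$ are
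\[
r_j(X)=\mathsf s_j\big(\sqrt N(a+h+Y)\big),
\]
where
\[
Y_l=\frac{\ip{\eta_l}G}{\sqrt N},\qquad
h_l=\frac{\ip{\Delta v_l+g_l}{\Delta u+g}-\frac12\|\Delta v_l+g_l\|^2}{\sqrt N}.
\]
The Gaussian vector $Y$ is independent of $g$. Its covariance differs entrywise from the identity by at most $\gamma:=C\sqrt{\Lambda/N}$.

\medskip
\noindent\emph{Step 1: replacing $Y$ by independent variables.} We use Gaussian interpolation with a smoothed maximum, as in \cite{Cha05,CCK}, in a form that controls relative errors. Direct differentiation gives $\sum_{l,l'}|\partial_l\partial_{l'}\mathsf s_j|\le6\,\mathsf s_j$. Let $\kappa=d^{1/6}$ and, for any $b\in\R^k$, put
\[
\Gamma(t)=\E\,\mathsf s_j\big(\kappa(b+\sqrt t\,Y+\sqrt{1-t}\,\zeta)\big),\qquad0\le t\le1,
\]
with $\zeta$ independent of $Y$. Gaussian integration by parts gives $|\Gamma'|\le3\kappa^2\gamma\,\Gamma$. Thus
\begin{equation}\label{eq:interp}
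|\log\Gamma(1)-\log\Gamma(0)|\le3\kappa^2\gamma\le C\Lambda d^{-1/6}.
\end{equation}

Let $\tau=\Lambda^2/\kappa$, $\epsilon=ke^{-\Lambda^2}$, and $\mathrm{gap}(x)=x_j-\max_{l\ne j}x_l$. For every $\kappa'\ge\kappa$,
\begin{equation}\label{eq:sandwich}
\mathbf 1\{\mathrm{gap}(x)>\tau\}-\epsilon\le\mathsf s_j(\kappa'x)\le\mathbf 1\{\mathrm{gap}(x)>-\tau\}+\epsilon .
\end{equation}
With $e_j$ the $j$th basis vector, it follows that
\[
\mathsf s_j(\kappa(x-2\tau e_j))-2\epsilon\le\mathsf s_j(\sqrt Nx)\le\mathsf s_j(\kappa(x+2\tau e_j))+2\epsilon .
\]
Take $x=b+Y$, apply \eqref{eq:interp}, and then apply \eqref{eq:sandwich} again. This gives
\[
e^{-3\kappa^2\gamma}P_j(b-3\tau e_j)-4\epsilon\le\E\,\mathsf s_j\big(\sqrt N(b+Y)\big)\le e^{3\kappa^2\gamma}P_j(b+3\tau e_j)+4\epsilon .
\]
Now let $\|b-a\|_\infty\le1/2$. Then $\epsilon/P_j(b)\le e^{11\Lambda-\Lambda^2}$, and the Lipschitz bound on $\log P_j$ yields
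\begin{equation}\label{eq:compare}
\E\,\mathsf s_j\big(\sqrt N(b+Y)\big)=P_j(b)\big(1+O(\Lambda^3d^{-1/6})\big).
\end{equation}

\noindent\emph{Step 2: expansion in the signal.} The event $\|g\|>\Lambda$ has probability $e^{-\Lambda^2/2}$, which is $O(d^{-1}P_j(a))$. Outside it,
\[
h_l=\beta\big(\ip{v_l}u-\tfrac12\|v_l\|^2\big)+O(\Lambda d^{-3/10}).
\]
Combining \eqref{eq:compare} with \eqref{eq:taylor}, and noting that $\ell^2\beta^2\le C\Lambda d^{-1/5}$, we obtain
\[
\PP(J=j\mid V=u)=P_j(a)\Big(1+\beta\ip{m_j}u+\beta n_j+O(\Lambda^3d^{-1/6})\Big).
\]
Here $m_j=\lambda_jv_j-\sum_{l\ne j}\lambda_{jl}v_l$, the number $n_j$ does not depend on $u$, and both are $O(\ell)$. Averaging over $u$ shows that the new weight is $(1+o(1))P_j(a)\ge k^{-11}$. Since $\E V=0$ and $\cov(V)=sI_2$, Bayes' rule gives
\[
\E[V\mid J=j]=s\beta m_j+O(\Lambda^3d^{-1/6}).
\]
By \eqref{eq:noise}, $\|\E[Z\mid J=j]\|\le C\ell$. By \eqref{eq:label}, the new centre is therefore
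\[
\Delta\beta\big(sm_j+O(\Lambda^3d^{-1/15})+O(\ell d^{-1/10})\big)=\Delta\beta\big(sm_j+o(\ell^{-2})\big),
\]
where we used $\ell^2\le\Lambda$ and $\Lambda^4=o(d^{1/15})$.

\medskip
\noindent\emph{Step 3: the competitors average out.} The coefficients $\lambda_{jl}$ depend only on $\eta_1,\dots,\eta_k$. When $a$ is regular, they satisfy $\sum_{l\ne j}\lambda_{jl}^2\le5\ell k^{-1/100}$. Conditionally on the $\eta_l$ alone, the $v_l$ are independent, bounded and centred. Hoeffding's inequality and a union bound give
\[
\max_j\Big\|\sum_{l\ne j}\lambda_{jl}v_l\Big\|\le k^{-1/300}=o(\ell^{-2}),
\]
except with conditional probability at most $4k\exp(-ck^{1/300}/\ell)\to0$. So $m_j=\lambda_jv_j+o(\ell^{-2})$ with probability tending to one, and the lemma follows.
\end{proof}

\subsection{Proof of Lemma \ref{lm:quintic}}

\begin{proof}
Both $A$ and $p_*$ are invariant under the group generated by $\theta\mapsto\omega\theta$ and $\theta\mapsto\bar\theta$. We write $(x,y)$ for Cartesian coordinates.

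(a) It suffices to check the points $(4,0)$ and $(-3,0)$. The polynomial $p_*$ is even in $y$, and expanding it gives
\[
p_*(x,y)=(x-4)^2(x+3)^2(x-6)+(-2x^3-16x^2+33x+162)y^2-(3x+8)y^4 .
\]
Its value and gradient vanish at both points. The Hessians there are $\mathrm{diag}(-196,-180)$ and $\mathrm{diag}(-882,-54)$.

(b) The complex-valued polynomials of degree at most two that vanish on $A$ form a space invariant under $\theta\mapsto\omega\theta$. It is therefore the sum of its intersections with the three eigenspaces, which are spanned by $\{1,|\theta|^2\}$, $\{\theta,\bar\theta^2\}$ and $\{\bar\theta,\theta^2\}$. No nonzero element of one of these eigenspaces vanishes at both $4$ and $-3$. So evaluation on $A$ is a bijection from the six-dimensional space of real quadratics to $\R^A$.

For $a\in A$, let $q_a$ be the quadratic equal to $1$ at $a$ and to $0$ on the rest of $A$. Multiples of $q_a^2$ by affine functions lie in $\cV$. They realize any value and gradient at $a$, and have zero value and gradient at the other five points.

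(c) A nonnegative $p\in\cV$ has degree at most four. Its average over the symmetry group is thus a nonnegative polynomial in the span of $1$, $|\theta|^2$, $\mathrm{Re}\,\theta^3$ and $|\theta|^4$. On the real axis, this average has no linear term. If $p$ vanishes on $A$, then the restriction of the average to the real axis is a multiple of $(x-4)^2(x+3)^2$, whose linear coefficient is $24$. The multiple must be zero, so all four coefficients of the average vanish. Since $p\ge0$, we conclude that $p=0$.
\end{proof}

\end{document}
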